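\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{note}{Note}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cr}{\mathcal C}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\bf \Large A Short Proof of the Topological Model for the\\[2pt]
Critical Locus of Complex H\'enon Maps.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Firsova's theorem: near a quadratic polynomial
with disconnected Julia set, the critical locus of a complex H\'enon map
is a smooth curve assembled from truncated spheres. The same proof works
whenever $|c|>8(1+|a|)^2$.
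\end{abstract}

\section{Introduction. The two foliations.}\label{sec:intro}

Let $p(x)=x^2+c$ and $a\neq0$. The complex H\'enon map
$$f(x,y)=(p(x)-ay,\ x)$$
is an automorphism of $\C^2$, regarded for small $a$ as a perturbation
of $p$. Write $f^n(z)=(x_n,x_{n-1})$. In this way we identify a point
$z\in\C^2$ with its orbit, a two-sided solution of
\begin{equation}\label{eq:orbit}
x_{n+1}+ax_{n-1}=p(x_n),\qquad n\in\Z.
\end{equation}

We use the following basic facts, due to Hubbard and Oberste-Vorth
\cite{HOV1}. The set $U^\pm$ of points for which $(x_{\pm n})_{n\ge0}$
is unbounded is open. On $U^\pm$ the limit
\begin{equation}\label{eq:green}
G^\pm=\lim_{n\to+\infty}2^{-n}\log|x_{\pm n}|
\end{equation}
is locally uniform, and is a positive pluriharmonic function without
critical points. Up to normalization, $G^\pm$ are the Green functions
of $f$. The complex lines $\ker\partial G^\pm$ are the tangent lines of
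an $f$-invariant foliation $\mathcal F^\pm$ of $U^\pm$.

\begin{definition}
A point of $U^+\cap U^-$ belongs to the \emph{critical locus} $\Cr$ if
$\mathcal F^+$ and $\mathcal F^-$ have the same tangent line there.
\end{definition}

Bedford and Smillie \cite{BS} showed that $\Cr$ is never empty. Lyubich
and Robertson \cite{LR} described it for perturbations of hyperbolic
polynomials with connected Julia set. For quadratic polynomials with
disconnected Julia set, Hubbard conjectured a model and Firsova
\cite{F} proved it. Her proof perturbs the degenerate locus at $a=0$.
It uses asymptotics of B\"ottcher coordinates, blow-ups, cone fields
and Milnor numbers, and then rules out further components and reglues a
fundamental domain. Firsova and Lyubich \cite{FL} used this description
to show that these loci are quasiconformally equivalent. Firsova, Radu
and Tanase \cite{FRT} obtained the model for $|c|>18.75(1+|a|)^2$ by
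non-perturbative estimates on the leaves of the two foliations.

In this article we prove Firsova's theorem directly from
(\ref{eq:orbit}) and its linearization. We study neither the limit
$a=0$ nor the shape of the leaves, and we use no lemma of \cite{F},
\cite{FL}, \cite{FRT} or \cite{LR}. Apart from the facts above and
textbook material, the only outside result is the extended
$\lambda$-lemma of one complex variable (Theorem~\ref{thm:lambda}).

\subsection{Sources of the ideas.}

Finding an orbit with a given itinerary by a contraction in a space of
sequences is the method of the anti-integrable limit \cite{AA},
\cite{SM}. Our use of the hyperbolic metric for this follows the
crossed mappings of \cite{HOV2}. The description of $\mathcal F^\pm$ by
decaying tangent vectors goes back to \cite{BS}. That a tangency forces
the orbit to pass near $x=0$ is shown with cones in
\cite[Section 2]{FRT}. The elimination in Section~\ref{sec:equation} is
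the Schur complement, as commonly used for resonant sites of a Jacobi
matrix. Lyubich and Peters \cite{LP} used the $\lambda$-lemma to extend
a dynamical lamination of a H\'enon map by non-dynamical leaves.

\section{The topological model.}\label{sec:model}

A \emph{word} $w=w_1\dots w_n$ is a finite, possibly empty, string of
symbols $0,1$. Its length is $|w|=n$ and its reverse is
$\bar w=w_n\dots w_1$. For $\alpha\in\{0,1\}^{\mathbb N}$, let
$\alpha|n$ be the word formed by the first $n$ symbols.

Let $\alpha\mapsto\sigma_\alpha$ and $\alpha\mapsto\omega_\alpha$ be
embeddings of $\{0,1\}^{\mathbb N}$ in $\C$ with disjoint images
$\Sigma$ and $\Omega$. For each word $w$ let $V_w,U_w\subset\C$ be
smoothly bounded open disks. Assume that their closures are disjoint
from each other and from $\Sigma\cup\Omega$, and that
$V_{\alpha|n}\to\sigma_\alpha$ and $U_{\alpha|n}\to\omega_\alpha$
uniformly in $\alpha$. The surface with labelled boundary circles
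$$\C\setminus\Big(\Sigma\cup\Omega\cup\bigcup_w(V_w\cup U_w)\Big)$$
is called a \emph{truncated sphere}. The puncture in the definition of
\cite{F} is placed here at $\infty$.

\begin{theorem}[Firsova]\label{thm:main}
Let the Julia set of $x^2+c$ be disconnected. Then there is $\delta>0$
such that for $0<|a|<\delta$ the critical locus $\Cr$ is a smooth
complex curve. It is homeomorphic to the surface obtained from
truncated spheres $S_k$, $k\in\Z$, by gluing $\partial V_w$ on $S_k$ to
$\partial U_w$ on $S_{k+|w|+1}$, for all $k$ and $w$. The map $f$ takes
$S_k$ onto $S_{k+1}$.
\end{theorem}

\begin{note}
The gluing maps are understood to reverse the boundary orientations.
Any two such maps are isotopic, so their choice does not matter.
Neither does the choice of truncated sphere \cite[Section 4.3]{FL}.
\end{note}

\begin{note}
The index $k+|w|+1$ is the one in \cite{FL} and \cite{FRT}. The
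preprint version of \cite{F} has $k+|w|$. This is the same surface cut
differently, and we prove that form too (Corollary~\ref{cor:index}).
\end{note}

\section{Strategy of the proof.}

We sort orbits by the times $n$ at which $x_n$ is close to the critical
point $0$ of $p$. In Section~\ref{sec:orbits} we show that there are at
most two such times. An orbit with two of them is determined by the two
small values and a word.

In Section~\ref{sec:strip} this gives a truncated sphere $X$ in the
line $x=0$, and a fibration of a neighborhood of that line by
holomorphic disks.

In Section~\ref{sec:equation} we interpret a tangency as a bounded
solution of the linearized recurrence. Eliminating the times at which
$x_n$ is not small leaves three cases, in which $E$, $E'$ and $\gamma$
denote small holomorphic functions.
\begin{itemize}
\item If no term is small, there is no tangency.
\item If only $x_0$ is small, the equation of $\Cr$ is $x_0=E$. It has
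one solution on each disk over $X$.
\item If $x_0$ and $x_k$ are small, the equation is
$(x_0-E)(x_k-E')=\gamma^2$ with $\gamma\ne0$. It defines an annulus.
\end{itemize}
We treat the last two cases in Section~\ref{sec:pieces} and assemble
the pieces in Section~\ref{sec:final}.

\section{Orbits that pass near zero.}\label{sec:orbits}

Since the Julia set is disconnected, we may normalize the Green
function $g$ of $p$ by $g(0)=1$. It is continuous, $g\circ p=2g$, and
$\{g<r\}$ is a smoothly bounded disk for $r>1$ \cite[\S9]{M}. Put
$$D=\{g<3/2\},\qquad D'=\{g<7/4\}.$$
As $g(c)=2$, the set $p^{-1}(D')=\{g<7/8\}$ consists of two disks
$D_0,D_1$. Let $q_i:D'\to D_i$ be the inverse branches of $p$.

Choose $\eps>0$ so that $7/8<g<5/4$ on $\Delta=\{|x|<2\eps\}$. Choose
$R$ so that $D\subset\{|x|<R\}$ and $\rho^2>|c|+2\rho$ for all
$\rho\ge R$. Finally, choose a positive $\delta\le\min(1,\eps^2/4)$ so
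that
$$|g(u+av)-g(u)|<1/4\quad\text{for }|u|,|v|\le R,\ |a|<\delta.$$
Fix $a$ with $0<|a|<\delta$, and a square root $b$ of $a$. Then
\begin{equation}\label{eq:setup}
\begin{gathered}
D_0,\ D_1,\ \Delta\text{ are disjoint and relatively compact in }D,\\
D+aD\subset D',\qquad |b|\le\eps/2.
\end{gathered}
\end{equation}

\begin{definition}
An integer $n$ is a \emph{mark} of an orbit if $x_n\in\Delta$. We also
call $+\infty$ a mark if the orbit is not in $U^+$, and $-\infty$ a
mark if it is not in $U^-$.
\end{definition}

\begin{lemma}\label{lem:marks}
If $j$ lies strictly between two marks, then $x_j\in D_0\cup D_1$. In
particular, an orbit has at most two marks.
\end{lemma}

\begin{proof}
Let $\rho$ and $m$ be the suprema of $|x_j|$ and $g(x_j)$ over all $j$
strictly between the two marks. Both are finite. For such $j$, each of
$j\pm1$ is either another such index or a mark. So (\ref{eq:orbit})
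gives
\begin{equation}\label{eq:rho}
\rho^2\le|c|+(1+|a|)\max(\rho,R),
\end{equation}
whence $\rho<R$. Therefore
$2g(x_j)=g(x_{j+1}+ax_{j-1})\le g(x_{j+1})+1/4$. It follows that
$2m\le\max(m,5/4)+1/4$, and so $m\le3/4<7/8$.
\end{proof}

Thus each $j$ between two marks carries a \emph{symbol}
$i_j\in\{0,1\}$, defined by $x_j\in D_{i_j}$.

\begin{lemma}\label{lem:coding}
\begin{enumerate}
\item Prescribe two marks, the symbols between them, and a value in
$\Delta$ at each finite mark. Exactly one orbit has these data, and it
depends holomorphically on the prescribed values.
\item There are $C>0$ and $\lambda<1$ with the following property. If
two such orbits have $x_0=x_0'\in\Delta$ and carry the same symbols at
$1,\dots,n$, then $|x_1-x_1'|\le C\lambda^n$. If they carry the same
symbols at $-1,\dots,-n$ instead, then
$|x_{-1}-x'_{-1}|\le C\lambda^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
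Let $K\subset D$ be the closure of $D_0\cup D_1\cup\Delta$, and let $d$
be the hyperbolic distance of $D$. A Riemann map of $D$ sends $K$ into
a disk $\{|\zeta|<\lambda\}$ with $\lambda<1$. The maps
$(u,v)\mapsto q_i(u+av)$ send $D\times D$ into $K$, so the
Schwarz--Pick lemma gives
\begin{equation}\label{eq:contract}
d\big(q_i(u+av),q_i(u'+av')\big)\le\lambda\max\big(d(u,u'),d(v,v')\big).
\end{equation}
Between the marks we must solve $x_j=q_{i_j}(x_{j+1}+ax_{j-1})$. By
(\ref{eq:contract}), the right side defines a contraction of the space
of $K$-valued sequences with the supremum distance. Its unique fixed
point is the uniform limit of the iterates of a constant sequence, so
it is holomorphic in the prescribed values. Since $a\ne0$, it extends
uniquely to a solution of (\ref{eq:orbit}). This proves the first
statement.

For the second, put $d_j=d(x_j,x_j')$. Then $d_0=0$, and
$d_j\le\lambda\max(d_{j-1},d_{j+1})$ for $1\le j\le n$. By induction
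$d_j\le\lambda d_{j+1}$, so $d_1\le\lambda^n\operatorname{diam}_dK$.
Negative indices are treated in the same way.
\end{proof}

\section{A truncated sphere in the line $x=0$.}\label{sec:strip}

Let $T=\Delta\times\C$ be the set of points with a mark at $0$. For a
word $w$ put $k=|w|+1$, and let $B_w$ be the open set of points with
marks $0,k$ and symbols $i_j=w_j$. By Lemma~\ref{lem:coding},
$$(x_0,x_k):B_w\to\Delta\times\Delta$$
is biholomorphic. The points of $f^k(B_{\bar w})$ are those with marks
$-k,0$ and symbols $i_{-j}=w_j$. Define
\begin{align*}
U_w&=\{y:\ (0,y)\in B_w,\ |x_k|<\eps\},\\
V_w&=\{y:\ (0,y)\in f^k(B_{\bar w}),\ |x_{-k}|<\eps\}.
\end{align*}
Let $(0,\omega_\alpha)$ be the point with marks $0,+\infty$ and symbols
$i_j=\alpha_j$. Let $(0,\sigma_\alpha)$ be the point with marks
$-\infty,0$ and symbols $i_{-j}=\alpha_j$.

\begin{lemma}\label{lem:X}
These disks and points define a truncated sphere $X\subset\C$.
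\end{lemma}

\begin{proof}
Each $U_w$ and $V_w$ is the image of $\{|t|<\eps\}$ under a univalent
map of $\Delta$. A point of $T$ has at most one further mark, and it
determines its symbols. Hence the closed disks and the points
$\omega_\alpha,\sigma_\alpha$ are pairwise disjoint. On the line $x=0$
we have $x_{-1}=y$ and $x_1=c-ay$. So the second part of
Lemma~\ref{lem:coding} gives both the continuity of
$\sigma_\alpha,\omega_\alpha$ in $\alpha$ and the uniform convergence
of the disks.
\end{proof}

We now spread this picture over $T$, using S\l odkowski's extension
theorem \cite{S} together with the continuity of holomorphic motions
\cite{MSS}. In terms of graphs they read as follows.

\begin{theorem}[Extended $\lambda$-lemma]\label{thm:lambda}
Any family of holomorphic functions $\Delta\to\C$ with pairwise
disjoint graphs is contained in a family $(h_y)_{y\in\C}$ of
holomorphic functions such that $h_y(0)=y$ and
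$(s,y)\mapsto(s,h_y(s))$ is a homeomorphism of $\Delta\times\C$ onto
itself.
\end{theorem}

\begin{lemma}\label{lem:pi}
There is a map $\pi:T\to\C$, whose fibers are holomorphic graphs over
$\Delta$, such that $(x_0,\pi):T\to\Delta\times\C$ is a homeomorphism
and, with $k=|w|+1$,
\begin{align*}
\pi^{-1}(X)&=\{z\in T\cap U^+\cap U^-:\ |x_n|\ge\eps
   \text{ for all }n\ne0\},\\
\pi^{-1}(\partial U_w)&=B_w\cap\{|x_k|=\eps\},\\
\pi^{-1}(\partial V_{\bar w})&=f^k\big(B_w\cap\{|x_0|=\eps\}\big).
\end{align*}
\end{lemma}

\begin{proof}
Sort the points of $T$ that have a second mark by three data: that
mark, the symbols, and the value at that mark if it is finite. The
classes are disjoint by Lemma~\ref{lem:marks}, and each is a
holomorphic graph over $\Delta$ by Lemma~\ref{lem:coding}. Apply
Theorem~\ref{thm:lambda} to these graphs and put $\pi(s,h_y(s))=y$.
Then $z$ has a second mark if and only if $(0,\pi(z))$ does, and in
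that case their data agree. The three formulas follow.
\end{proof}

\section{The equation of the critical locus.}\label{sec:equation}

For a tangent vector $v$ at $z$, put $\eta_n=b^{-n}dx_n(v)$.
Differentiating (\ref{eq:orbit}) identifies the tangent plane at $z$
with the space of solutions of
\begin{equation}\label{eq:lin}
x_n\eta_n=\frac b2(\eta_{n-1}+\eta_{n+1}),\qquad n\in\Z.
\end{equation}
By (\ref{eq:green}), on $U^+\cap U^-$ we have $|x_n|\to\infty$ as
$|n|\to\infty$, locally uniformly and faster than any exponential. In
particular, for each finite $I\subset\Z$ the set
$$O_I=\{z\in U^+\cap U^-:\ |x_n|>3\eps/4\text{ for all }n\notin I\}$$
is open.

\begin{lemma}\label{lem:extend}
Let $z\in O_I$. Any numbers $(\eta_i)_{i\in I}$ extend uniquely to a
bounded sequence that satisfies (\ref{eq:lin}) for all $n\notin I$. Its
terms are holomorphic in $z$ and bounded by $\max_{i\in I}|\eta_i|$.
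For $I=\emptyset$ it is the zero sequence.
\end{lemma}

\begin{proof}
Keep the terms with indices in $I$, and replace every other $\eta_n$ by
$b(\eta_{n-1}+\eta_{n+1})/(2x_n)$. Since $|b/x_n|\le2/3$, this map is a
contraction in the supremum norm, and it preserves the stated bound.
Iterate it, starting from the extension by zero. The iterates are
holomorphic in $z$ and converge uniformly.
\end{proof}

\begin{lemma}\label{lem:bounded}
A point $z\in U^+\cap U^-$ lies in $\Cr$ if and only if (\ref{eq:lin})
has a nonzero bounded solution.
\end{lemma}

\begin{proof}
The limit (\ref{eq:green}) of pluriharmonic functions may be
differentiated:
$$\partial G^\pm(v)=\lim_{n\to+\infty}
\frac{b^{\pm n}\eta_{\pm n}}{2^{n+1}x_{\pm n}}.$$
Hence a solution that is bounded at $\pm\infty$ lies in
$\ker\partial G^\pm$.

There is a nonzero solution bounded at $+\infty$. Indeed, $z\in O_I$
for some $I=\{-N,\dots,N\}$. Extend the constant $1$ from $I$ by
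Lemma~\ref{lem:extend}, keep the terms with $n\ge N$, and continue them
to the left by (\ref{eq:lin}). The same works at $-\infty$. Since
$\ker\partial G^\pm$ is a line, it consists exactly of the solutions
bounded at $\pm\infty$.
\end{proof}

For $j\in I$, let $e^j$ be the sequence of Lemma~\ref{lem:extend} that
equals $1$ at $j$ and $0$ on the rest of $I$. Put
$$E_{ij}=\frac b2\big(e^j_{i-1}+e^j_{i+1}\big),\qquad i,j\in I.$$
These functions depend on $I$. They are holomorphic on $O_I$, and
$|E_{ij}|\le\eps/2$.

\begin{corollary}\label{cor:det}
The locus $\Cr$ does not meet $O_\emptyset$. For $I\ne\emptyset$ it is
given in $O_I$ by
$$\det\big(x_i\delta_{ij}-E_{ij}\big)_{i,j\in I}=0.$$
\end{corollary}

\begin{proof}
The bounded sequences that satisfy (\ref{eq:lin}) outside $I$ are the
sums $\sum_{j\in I}\eta_je^j$. The remaining equations are
$x_i\eta_i=\sum_jE_{ij}\eta_j$ for $i\in I$.
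\end{proof}

\section{Spheres and handles.}\label{sec:pieces}

With $k=|w|+1$ as before, define
\begin{align*}
M&=\{z\in\Cr:\ |x_n|\ge\eps\text{ for all }n\ne0\},\\
N_w&=\{z\in\Cr\cap B_w:\ |x_0|\le\eps,\ |x_k|\le\eps\}.
\end{align*}

\begin{lemma}\label{lem:sphere}
At every point of $M$ we have $|x_0|<\eps$, and $\Cr$ is smooth there.
The map $\pi:M\to X$ is a homeomorphism.
\end{lemma}

\begin{proof}
The sets $M$ and $\pi^{-1}(X)$ lie in $O_{\{0\}}$, where $\Cr$ is the
zero set of $x_0-E_{00}$. Thus $|x_0|\le\eps/2$ on $M$, and
$M=\Cr\cap\pi^{-1}(X)$.

The fiber of $\pi$ over a point of $X$ is a holomorphic disk with
coordinate $x_0\in\Delta$. By Rouch\'e's theorem, $x_0-E_{00}$ has
exactly one zero on it, and this zero is simple. Hence
$d(x_0-E_{00})\ne0$ on $M$, and $\pi:M\to X$ is a continuous bijection.
It is a closed map, because $(x_0,\pi)$ identifies $M$ with a closed
subset of $\{|s|\le\eps\}\times X$.
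\end{proof}

We use $\pi$ to label the boundary circles of $M$, and hence those of
its iterates.

\begin{lemma}\label{lem:handle}
The locus $\Cr$ is smooth at every point of $N_w$. The set $N_w$ is a
closed annulus, bounded by the circle $\partial U_w$ of $M$ and the
circle $\partial V_{\bar w}$ of $f^{-k}(M)$.
\end{lemma}

\begin{proof}
Take $I=\{0,k\}$ and use the coordinates $(s,t)=(x_0,x_k)$ on $B_w$. By
Lemma~\ref{lem:marks}, $B_w\subset O_I$ and $|x_n|\ge2\eps$ on $B_w$
for $n\notin I$. So (\ref{eq:lin}) gives $|e^j_n|\le1/4$ for $n\ne j$,
and therefore $|E_{00}|,|E_{kk}|\le\eps/8$.

By the uniqueness in Lemma~\ref{lem:extend}, $e^k_n=0$ for $n\le0$.
Thus $E_{0k}=be^k_1/2$. This never vanishes, for otherwise
(\ref{eq:lin}) with $0<n<k$ would give $e^k_k=0$. Likewise
$E_{k0}=be^0_{k-1}/2$ never vanishes. On the bidisk $B_w$ we can
therefore write $E_{0k}E_{k0}=\gamma^2$, with $\gamma$ holomorphic and
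$0<|\gamma|\le\eps/4$. The equation of $\Cr$ becomes
$$F:=PQ-\gamma^2=0,\qquad P=s-E_{00},\quad Q=t-E_{kk}.$$

For $|s|,|t|\le\eps$, Cauchy's estimate bounds the first partial
derivatives of $E_{00}$ and $E_{kk}$ by $1/8$, and those of $\gamma$ by
$1/4$. Put $\mu=\max(|P|,|Q|)$. On $N_w$ we have
$0<|\gamma|\le\mu\le9\eps/8$, so the partial derivatives of $F$ satisfy
$$|F_t-P|,\ |F_s-Q|\ \le\ \frac{|P|+|Q|}8+\frac{|\gamma|}2
\ \le\ \frac34\mu.$$
Hence $dF\ne0$, which proves smoothness. Moreover,
$$|F_t-s|,\ |F_s-t|\ \le\ \frac34\cdot\frac{9\eps}8+\frac\eps8\ <\ \eps.$$
So the vector field $(\dot s,\dot t)=(F_t,-F_s)$, which is tangent to
$\Cr$ and has no zeros on $N_w$, is transverse to the faces $|s|=\eps$
and $|t|=\eps$.

By Lemmas~\ref{lem:pi} and~\ref{lem:sphere}, $N_w\cap\{|t|=\eps\}$ is
the circle $\partial U_w$ of $M$, and $|s|<\eps$ on it. In the same
way, $N_w\cap\{|s|=\eps\}$ is the circle $\partial V_{\bar w}$ of
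$f^{-k}(M)$. Thus $N_w$ is a compact oriented surface with exactly two
boundary circles. Each component has nonempty boundary, by the maximum
principle, and Euler characteristic zero, by the Poincar\'e--Hopf
theorem. So each component is an annulus, and there is only one.
\end{proof}

\section{Assembling the critical locus.}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z\in\Cr$. By Corollary~\ref{cor:det} and Lemma~\ref{lem:marks},
the inequality $|x_n|<\eps$ holds for either one or two indices $n$. In
the first case $z$ lies in exactly one of the sets $f^m(M)$. In the
second it lies in the interior of exactly one of the annuli $f^m(N_w)$.
By Lemmas~\ref{lem:sphere} and~\ref{lem:handle}, $\Cr$ is smooth.

These pieces are closed in $\Cr$. They form a locally finite family,
since $|x_n|\to\infty$ locally uniformly. The sets $f^m(M)$ are
pairwise disjoint, so are the annuli, and the two kinds meet only along
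the circles given by Lemma~\ref{lem:handle}. Thus $\Cr$ is the surface
obtained by gluing the pieces along these circles.

Put $S_0=M\cup\bigcup_wN_w$ and $S_m=f^m(S_0)$. Extend $\pi|_M$ by
mapping each $N_w$ homeomorphically onto a collar of $\partial U_w$ in
$\overline{U_w}$. This identifies $S_0$, and hence every $S_m$, with
the truncated sphere obtained from $X$ by shrinking the disks $U_w$. By
Lemma~\ref{lem:handle},
\begin{equation}\label{eq:glue}
\partial V_{\bar w}\text{ on }S_m\text{ is glued to }
\partial U_w\text{ on }S_{m+|w|+1},
\end{equation}
and $f$ acts as the translation $S_m\to S_{m+1}$. The gluing maps
reverse the boundary orientations, because $\Cr$ is oriented and $f$
preserves its orientation.

It remains to match the labels. A gluing circle is called $\bar w$ on
one sphere $S_m$ and $w$ on another sphere $S_l$. Use the first name on
both sides if $|m|\le|l|$, and the second otherwise. On any one sphere
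this only permutes finitely many labels, so each $S_m$ is still a
truncated sphere.
\end{proof}

We close with two complements. The first is the other indexing of the
model.

\begin{corollary}\label{cor:index}
Theorem~\ref{thm:main} also holds with $S_{k+|w|}$ in place of
$S_{k+|w|+1}$.
\end{corollary}

\begin{proof}
Start from (\ref{eq:glue}), and say that $w$ has \emph{jump} $l$ if
$\partial V_{\bar w}$ on $S_m$ is glued to $\partial U_w$ on $S_{m+l}$.
Let $u$ be a word with jump $1$. Let $A\supset\overline{U_u}$ be a
closed smooth disk in $\C$, with boundary in the interior of the
truncated sphere, that misses all the $V_w$. For every $m$, cut off the
part of $S_{m+1}$ lying in $A$ and attach it to $S_m$ along the gluing
circle of $u$. The new pieces are truncated spheres: take the interior
of $A$ as the new $U_u$, and map the annulus $A\setminus U_u$ onto a
collar in $\overline{V_{\bar u}}$. They are still translated by $f$.
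The jump drops by one for each $w\ne u$ with $U_w\subset A$, and no
other jump changes.

Do this first with $u=\emptyset$ and $A=\{y:c-ay\in\overline D\}$. This
disk contains $\Omega$ and all the $\overline{U_w}$ in its interior. It
misses $D$, which contains $\Sigma$ and all the $\overline{V_w}$,
because $c\notin\overline{D'}$. Now every nonempty word $w$ has jump
$|w|$. Do it again with $u=0$, taking for $A$ a thin neighborhood of
$\overline{U_0}$, $\overline{U_\emptyset}$ and an arc joining them. Now
the empty word has jump $0$. Match the labels as before.
\end{proof}

The second complement enlarges the region $|c|>18.75(1+|a|)^2$ in which
\cite{FRT} established smoothness and the model.

\begin{corollary}\label{cor:HOV}
The conclusion of Theorem~\ref{thm:main} holds whenever $a\ne0$ and
$|c|>8(1+|a|)^2$.
\end{corollary}

\begin{proof}
The hypotheses on $a$ and $c$ entered only through (\ref{eq:setup}) and
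Lemma~\ref{lem:marks}. Put $\eps=1+|a|$ and $R=|c|/(2\eps)>4\eps$, and
take $D=\{|x|<R\}$ and $D'=\{|x|<|c|/2\}$. Then $c\notin D'$, and on
$p^{-1}(D')=D_0\cup D_1$ we have
$$4\eps^2<|c|/2<|x|^2<3|c|/2<3R^2/4.$$
So (\ref{eq:setup}) holds. If $\rho\ge R$ in (\ref{eq:rho}), then
$\rho^2\le3\eps\rho$, which is impossible. Hence $\rho<R$, and between
two marks $p(x_j)\in D+aD\subset D'$. This is Lemma~\ref{lem:marks}.
\end{proof}

\section{List of notations}

\begin{center}
\begin{tabular}{|l|l|p{8.6cm}|}\hline
{\bf Notation} & {\bf Section} & {\bf Meaning}\\ \hline
$x_n$ & \ref{sec:intro} & terms of an orbit, $f^n(z)=(x_n,x_{n-1})$\\ \hline
$U^\pm$, $\Cr$ & \ref{sec:intro} & escaping sets, critical locus\\ \hline
$|w|$, $\bar w$ & \ref{sec:model} & length and reverse of a word\\ \hline
$\Delta$, $b$ & \ref{sec:orbits} & the disk $|x|<2\eps$, a square root of $a$\\ \hline
$D_0$, $D_1$ & \ref{sec:orbits} & disks that define the symbols\\ \hline
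$B_w$ & \ref{sec:strip} & bidisk of orbits with marks $0$, $|w|+1$ and word $w$\\ \hline
$X$, $\pi$ & \ref{sec:strip} & truncated sphere in the line $x=0$, projection of $T=\Delta\times\C$ to that line\\ \hline
$O_I$, $E_{ij}$ & \ref{sec:equation} & domain and coefficients of the equation of $\Cr$\\ \hline
$M$, $N_w$ & \ref{sec:pieces} & the sphere and the handles in $\Cr$\\ \hline
\end{tabular}
\end{center}

\end{document}
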